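# A short proof of the Iyer–Masmoudi stability theorem for reversed Prandtl flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iyer and Masmoudi proved an a priori stability estimate for reversed Falkner–Skan solutions of the stationary Prandtl equations, on every strip whose length avoids a discrete set. We give a short, self-contained proof with the same solution norm, the same regularity of the data, and the same uniformity for short strips. A single change of unknown reduces the whole boundary layer to one scalar forward–backward equation, which we estimate with an explicit weight.

## 1. The theorem

### Setting

Fix $-1<\nu<0$ and a reversed Falkner–Skan profile [S]. This is a solution of
$$f'''+\tfrac{1+\nu}2ff''+\nu(1-f'^2)=0,\qquad f(0)=f'(0)=0,\qquad f''(0)<0,$$
such that $f'$ has exactly one positive zero $\eta_*$, $f''(\eta_*)>0$, and $f'-1$ decreases rapidly with all its derivatives. Put
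$$\eta=x^{(\nu-1)/2}y,\qquad \bar\psi=x^{(1+\nu)/2}f(\eta),\qquad \bar u=\bar\psi_y,\qquad \bar v=-\bar\psi_x .$$

We work in the strip $x_0<x<x_1$, $y>0$, where $x_0=1$ and $x_1=1+L$. Write $\{v,\phi\}=v\phi_y-v_y\phi$. With $u=\psi_y$ and $U=\bar u+\varepsilon u$, the Prandtl equations for the stream function $\bar\psi+\varepsilon\psi$ read
$$\{U,\psi_x\}=\psi_{yyy}-\bar v\psi_{yy}-\bar u_x\psi_y,\qquad \psi=\psi_y=0\ \text{ at }y=0.\tag{1}$$

For the small perturbations considered here, $U$ changes sign on a single curve $y=\Lambda(x)$. Set $d=\min(1,|y-\Lambda|)$, $y_i=\Lambda(x_i)$ and $P_i=(x_i,y_i)$. The inflow boundary consists of $\Sigma_0=\{x_0\}\times(y_0,\infty)$ and $\Sigma_1=\{x_1\}\times(0,y_1)$. The data of [IM1] are
$$u=\chi_i\bar u_y\Big(\gamma_i+\int_{y_i}^y\frac{\tilde F_i}{\bar u_y}\Big)+(1-\chi_i)G_i\ \text{ on }\Sigma_i,\qquad \tilde F_i(y)=F_i\big(L^{-1/3}(y/y_i-1)\big).\tag{2}$$
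Here $\gamma_1=0$, while the number $\gamma_0$ is not prescribed. The smooth cutoff $\chi_i(y)$ equals $1$ near the positive zero of $\bar u(x_i,\cdot)$. It is compactly supported in an interval where $\bar u_y>0$, as the formula requires. The cutoff $\chi_0$ is fixed, and $\chi_1$ may depend on $L$ with uniform bounds. Near $P_i$, condition (2) prescribes $u_y-(\bar u_{yy}/\bar u_y)u=\tilde F_i$.

### Norms

We write $\|\cdot\|$ for the $L^2$ norm in both variables and $\|\cdot\|_2$ for the $L^2$ norm in the vertical variable. Let $\chi_O$ be a fixed cutoff in $y/\Lambda$ that vanishes near $y=\Lambda$. For $v=\phi_y$, put
$$\begin{aligned}\|\phi\|_{E_n}={}&\|\phi\|_\infty+\|\langle y\rangle^nv\|_\infty+\sup_x\|\langle y\rangle^n(v_y,\,d\,v_{yy})\|_2\\&+\big\|\langle y\rangle^n\big(v_{yy},\ d^{1/2}v_{yyy},\ \min(y,1)^{1/2}\chi_Ov_{yyyy}\big)\big\| .\end{aligned}$$
Fix $k_*\ge7$. Put $N_k=3k_*+5-k$, $\tilde L=\min(L,1)$, $\psi_k=(L\partial_x)^k\psi$ and $u_k=\partial_y\psi_k$. The norm of [IM1] is $\|\psi\|_{\mathcal Z}=\mathcal E_{k_*}+\sum_{j\ge1}\mathcal M_j$, where
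$$\mathcal E_K=\sum_{k\le K}\|\psi_k\|_{E_{N_k}},\qquad \mathcal M_j=\sum_{k:\,2k+j\le2k_*}\tilde L^j\|\langle y\rangle^{N_k-j}\partial_y^{j+2}u_k\| .$$
The data are measured by
$$D_K(F,G)=L^{1/6}\sum_{i=0,1}\|\langle\xi\rangle^2F_i(\xi)\|_{H^{3K+2}}+\|\langle y\rangle^{N_0}G_0\|_{H^{2K+3}}+\|G_1\|_{H^{3K+3}} .$$
Finally, fix $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$.

**Theorem.** *Let $L_{\max}<\infty$. There is a finite set $\mathcal R\subset(0,L_{\max}]$, independent of $k_*$, such that for every $\vartheta>0$ there are $C,c,M,\sigma_0>0$ with the following property. Suppose that*
$$0<L\le L_{\max},\qquad \operatorname{dist}(L,\mathcal R)\ge\vartheta,\qquad 0<\varepsilon\le c\tilde L^M,$$
*and that $\psi$ solves (1), (2) with $\|\psi\|_{\mathcal Z}\le\varepsilon^{-1/4}$.*

*(a) Then $\|\psi\|_{\mathcal Z}\le CD_{k_*}(F,G)$.*

*(b) Let $\sigma=\min(1,\sigma_0/L)$, and suppose that for some numbers $q_{i,k}$,*
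$$F_i=\mathring F_i+Q_i,\qquad Q_i(\xi)=\chi(\xi/\sigma)\sum_{k<k_*}q_{i,k}\,\xi^{3k+2}.\tag{3}$$
*Then $\|\psi\|_{\mathcal Z}\le CD_{k_*}(\mathring F,G)$.*

### Previous work and what is new

The theorem is due to Iyer and Masmoudi [IM1]; see also the survey [I]. It contains their "Nonresonant $L$" theorem. It also contains their "Small $L$" theorem, since all small $L$ are covered with one constant.

Two conventions of [IM1] are made explicit above. Their condition "$\varepsilon\ll L$" is used in their proof as smallness relative to a power of $L$. Their compatibility correctors $Q_i$ are test functions of which only the derivatives of order $3k+2$ at $0$ are specified, so a choice must be made. For small $L$, (3) is the choice made in [IM2].

To my knowledge, the proof in [IM1] is the only one available. It couples three regions carrying different unknowns, and it passes through Airy functions, a Dirichlet-to-Neumann matching and a fractional Poisson problem. Dalibard, Marbach and Rax [DMR], building on Pagani's linear theory [P], use a simpler change of variables, but their theorem concerns a thin layer around $\{U=0\}$. Existence of solutions requires orthogonality conditions on the data. It is the subject of [DMR] and [IM2] and is not considered here.

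The new contribution is the proof, which has four simplifications.

1. Since $U$ and $U_y$ have no common zero, one can write $U_{yy}=aU+bU_y$. This gives one good unknown from the wall to infinity.
2. An explicit supersolution, used as an energy weight, replaces the Airy and fractional analysis. Pagani's theorem is not used.
3. One weighted norm replaces the fast–slow decomposition of the boundary data, and one interpolation inequality controls the unprescribed corner values.
4. The resonances are those of an operator pencil that is linear in the logarithmic length.

As by-products, no compatibility condition needs to be assumed, and the weight $\langle\xi\rangle^3$ of [IM1] becomes $\langle\xi\rangle^2$.

Our unknown extends that of [AWXY, MW]. From [IM1] we keep the multiplier $(Zh)_{ZZ}$, the use of the full velocity as a background only at top order, the recovery of normal derivatives from the equation, and the idea of analyticity in the length. Self-similar supersolutions were used as barriers in [HJV]. The outside tools are the Hardy and Sobolev inequalities, elementary theory of forward parabolic equations, and the analytic Fredholm theorem.

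**Conventions.** Constants in $\lesssim$ and $\approx$ are independent of $L\le L_{\max}$, of $\varepsilon$ and of the solution. The symbol $C_L$ denotes a constant times a negative power of $\tilde L$. Finitely many such constants occur, and we choose $c,M$ so that $C_L\varepsilon^{1/4}\le1$ for all of them.

## 2. One unknown for the whole layer

Fix $n\ge1$. Call $U$ *admissible* if, for some $\Lambda(x)\approx1$,
$$U\approx\operatorname{sgn}(y-\Lambda)\min(y,d),\qquad |U_x|\lesssim1,\qquad |\partial_x^i\partial_y^jU|\lesssim\langle y\rangle^{-n-2}\quad(i\le1\le j,\ 2i+j\le5).$$
Then $\Lambda$ is Lipschitz and $U^2+U_y^2\gtrsim1$. Fix a height $H\ge\sup\Lambda+3$.

A *background operator* is an operator $\mathcal B=A_2\partial_y^2+A_1\partial_y+A_0$ whose smooth coefficients satisfy the following conditions: $A_2(x,0)=0$; $\partial_yA_2$ and $A_1$ are bounded; and $\partial_y^2A_2$, $\partial_yA_1$, $A_0$ decrease rapidly with all their $y$-derivatives.

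We study the linear equation
$$\{U,\phi_x\}=\phi_{yyy}+\mathcal B\phi+R,\qquad \phi=\phi_y=R=0\ \text{ at }y=0,\tag{4}$$
assuming that $\|\phi\|_{E_n}$ and $\|R\|_{Y_n}:=\|\langle y\rangle^n(R,R_y,d\,R_{yy})\|$ are finite. Define
$$a=\frac{U(U_{yy}+U_y)}{U^2+U_y^2},\qquad b=\frac{U_y(U_{yy}+U_y)}{U^2+U_y^2}-1,\qquad \mu=\exp\big(b(x,0)\,ye^{-y}\big),$$
$$\mathcal A\phi=\phi_{yy}-b\phi_y-a\phi,\qquad \Omega=\mu\,\mathcal A\phi,\qquad w=\{U,\phi\}.$$
Since $aU+bU_y=U_{yy}$, we have the key identity
$$U\mathcal A\phi=w_y-bw.\tag{5}$$

**Recovering $\phi$.** Both $a$ and $b+1$ are $O(\langle y\rangle^{-n-1})$. Solving $(\partial_y-b)\phi_y=\Omega/\mu+a\phi$ gives
$$|\phi_y(y)|\lesssim\int_0^ye^{y'-y}(|\Omega|+|a\phi|)\,dy'.$$
Integrate once more and apply Gronwall's lemma. This yields
$$|\phi|\lesssim\int_0^y|\Omega|,\qquad |\phi_y|\lesssim\mathcal V\Omega:=\int_0^y\big(e^{y'-y}+\langle y\rangle^{-n-1}\big)|\Omega(y')|\,dy'.\tag{6}$$
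In particular, by (5), $w=0$ on an interval $(0,y)$ forces $\phi=0$ there.

If $m>0$ and $m/\langle y\rangle^n$ is nonincreasing, then $\|m\mathcal V\Omega\|_2\lesssim\|m\Omega\|_2$, uniformly in $m$. Indeed, the conjugated kernel is $O(e^{(y'-y)/2}+\langle y\rangle^{-1}\langle y'\rangle^{-n})$ on $y'<y$.

**Lemma 1.** *If $\phi$ solves (4), then*
$$U\Omega_x-\Omega_{yy}=V\Omega_y+\mathcal K\Omega+\mu(R_y-bR),\qquad \Omega_y|_{y=0}=0,\tag{7}$$
*where $V=A_2-2\mu_y/\mu$. The operator $\mathcal K$ is linear, acts at fixed $x$, and satisfies*
$$|\mathcal K\Omega|\lesssim|\Omega|+\mathcal V\Omega,\qquad |(\mathcal K\Omega)_y|\lesssim|\Omega_y|+|\Omega|+\mathcal V\Omega.\tag{8}$$

*Proof.* Equation (4) says that
$$w_x=\phi_{yyy}+\mathcal B\phi+\{U_x,\phi\}+R.\tag{9}$$
At $y=0$ this gives $\phi_{yyy}=0$. There $\mu=1$ and $\mu_y=b$, so $\Omega_y=\phi_{yyy}=0$.

By (5),
$$(U\Omega)_x=\mu(\partial_y-b)w_x+(\mu_x/\mu)U\Omega-\mu b_xw.$$
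Insert (9) and use the identities
$$\begin{aligned}(\partial_y-b)\phi_{yyy}&=(\Omega/\mu)_{yy}+2b_y\phi_{yy}+b_{yy}\phi_y+(a\phi)_{yy},\\(\partial_y-b)\phi_{yy}&=(\Omega/\mu)_y+b_y\phi_y+(a\phi)_y.\end{aligned}$$
Replace each remaining $\phi_{yy}$ by $\Omega/\mu+b\phi_y+a\phi$. This gives (7) with $\mathcal K\Omega=c_2\Omega+c_1\phi_y+c_0\phi$. By admissibility, $c_2$, $c_1$ and $\langle y\rangle^{n+1}c_0$ are bounded together with their first $y$-derivatives. Now (8) follows from (6). ∎

**Traces.** By (9), $w$ is continuous on $[x_0,x_1]$ with values in $L^2_{\rm loc}$. It determines $\phi$, which is bounded in $H^2_{\rm loc}$. Hence $\phi$ is weakly continuous on $[x_0,x_1]$ with values in $H^2_{\rm loc}$. Lateral traces are taken in this sense.

**Lemma 2.** *For every $\tau>0$ there is $C_\tau$ such that, at each $x$ and for all $\phi$ with $\phi(0)=\phi_y(0)=0$,*
$$\begin{aligned}\|\phi\|_{H^3(0,2H)}&\le\tau\|d^{1/2}\phi_{yyyy}\|_{L^2(0,2H)}+C_\tau\|w\|_{L^2(0,2H)},\\ |\phi(\Lambda)|+|\phi_y(\Lambda)|&\le\tau\|\phi_{yy}\|_{L^2(0,\Lambda)}+C_\tau\|w\|_{L^2(0,\Lambda)}.\end{aligned}$$
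*Here $\phi\in H^3$ in the first line and $\phi\in H^2$ in the second.*

*Proof.* Otherwise there is a sequence $(U,\phi)$ for which the left side equals $1$, the first norm on the right is bounded, and $w\to0$. Along a subsequence, $\Lambda$ converges and $U$ converges in $C^4$.

In the first case, $\phi$ is bounded in $H^4$ away from $\Lambda$, and $|\phi_{yyy}|^2\lesssim1+|\log d|$. So a subsequence converges in $H^3$. In the second case, a subsequence converges weakly in $H^2$ and strongly in $C^1$, after rescaling $(0,\Lambda)$ to a fixed interval. In both cases the limit is nonzero and has $w=0$, contradicting (5) and (6). ∎

## 3. The scalar equation

In this section $g$ denotes the trace of $h$ on the inflow boundary. We begin with the sign change.

**Lemma 3.** *On $(0,L)\times\mathbb R$ let $\rho(s)=\min(s,L-s)^{1/3}$ and $r=\rho+|Z|$. Suppose that $h$ has bounded support and*
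$$Zh_s-h_{ZZ}=S,\qquad h\in L^\infty_sL^2_Z,\qquad h_Z,\ |Z|^{1/2}h_{ZZ},\ r^{1/2}S\in L^2 .$$
*The inflow boundary is $\{s=0,Z>0\}\cup\{s=L,Z<0\}$. Then, with a universal constant,*
$$\sup_s\|(h,Zh_Z)\|_2+\|(r^{-3/2}h,\ r^{-1/2}h_Z,\ r^{1/2}h_{ZZ})\|\lesssim\|r^{1/2}S\|+\|Zg'\|_2 .$$

*Proof.* **Step 1: the weight.** Let $\mathcal P^*=-Z\partial_s-\partial_Z^2$, and define
$$\beta(\zeta)=1+\int_{-\infty}^\zeta\langle t\rangle^{-4}dt,\qquad \alpha(\zeta)=\int_\zeta^\infty e^{(\zeta^3-t^3)/9}\beta(t)\,dt,\qquad \Phi=s^{-2/3}\alpha(Zs^{-1/3}).$$
We have $\beta\approx1$ and $(\zeta+t)^3-\zeta^3\approx t(\zeta^2+t^2)$ for $t>0$. Hence $\alpha\approx\langle\zeta\rangle^{-2}$, that is, $\Phi\approx(s^{1/3}+|Z|)^{-2}$. Moreover,
$$\mathcal P^*\Phi=s^{-4/3}\big(\tfrac13\zeta^2\alpha-\alpha'\big)'=s^{-4/3}\beta'\approx(s^{1/3}+|Z|)^{-4}.$$
By concavity, $\mathcal P^*\Phi^{1/2}\ge\frac12\Phi^{-1/2}\mathcal P^*\Phi$. Therefore $\Theta=\Phi(s,Z)^{1/2}+\Phi(L-s,-Z)^{1/2}$ satisfies
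$$\Theta\approx r^{-1},\qquad \mathcal P^*\Theta\gtrsim r^{-3}.$$

For $0<s<L$, mollification in $s$ justifies the identity
$$\frac12\frac d{ds}\int Z\Theta h^2+\int\Theta h_Z^2+\frac12\int h^2\,\mathcal P^*\Theta=\int S\Theta h .$$
Integrate over $(\tau,L-\tau)$ and let $\tau\to0$. The outflow terms have the good sign, and $|Z|\Theta\lesssim1$. Thus
$$\|r^{-3/2}h\|+\|r^{-1/2}h_Z\|\lesssim B:=\|r^{1/2}S\|+\limsup_{s\to0}\|h\|_{L^2(Z>0)}+\limsup_{s\to L}\|h\|_{L^2(Z<0)},\tag{10}$$
and $B$ is finite.

**Step 2: the region $|Z|\le\rho$.** Extend $v=\rho^{1/2}\chi(Z/\rho)h$ by zero to $\mathbb R^2$. It tends to $0$ in $L^2_Z$ as $s\to0,L$, so no boundary term arises. Since $r\approx\rho$ on its support, $S_1=Zv_s-v_{ZZ}$ obeys
$$|S_1|\lesssim r^{1/2}|S|+r^{-1/2}|h_Z|+r^{-3/2}|h|.$$
Hence $\|S_1\|\lesssim B$.

We recall the proof of the classical bound $\|v_{ZZ}\|\lesssim\|S_1\|$ (cf. [B]). The Fourier transform in $s$ gives $i\omega Z\hat v-\hat v''=\hat S_1$. Integration by parts yields
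$$\|\hat v'\|_2^2\le\|\hat S_1\|_2\|\hat v\|_2,\qquad \|\hat v\|_2^2\le2\|Z\hat v\|_2\|\hat v'\|_2.$$
Multiplying these gives $\|\hat v\|_2\|\hat v'\|_2\le2\|\hat S_1\|_2\|Z\hat v\|_2$. Expanding $\|\hat S_1\|_2^2$, we find
$$\|\omega Z\hat v\|_2^2+\|\hat v''\|_2^2\le\|\hat S_1\|_2^2+2|\omega|\|\hat v\|_2\|\hat v'\|_2\le\|\hat S_1\|_2^2+4\|\hat S_1\|_2\|\omega Z\hat v\|_2 .$$
So $\|\hat v''\|_2^2\le5\|\hat S_1\|_2^2$. As $r\approx|Z|$ for $|Z|\ge\rho$, we conclude that
$$\|r^{1/2}h_{ZZ}\|\lesssim B+\||Z|^{1/2}h_{ZZ}\|<\infty.\tag{11}$$

**Step 3: the two half-lines.** Multiplication by $-(Zh)_{ZZ}$ on $Z>0$ gives
$$\frac12\int_0^\infty Z^2h_Z(s)^2+\int_0^s\!\!\int_0^\infty Zh_{ZZ}^2=\frac12\int_0^\infty Z^2g'^2-\int_0^s\!\!\int_0^\infty\big(2h_{ZZ}h_Z+S(Zh_{ZZ}+2h_Z)\big).$$
To justify this, use the multiplier $-Z^{-1}(\theta Z^2h_Z)_Z$ with $\theta=1-\chi(Z/\tau)$, and let $\tau\to0$. The double integrals converge by dominated convergence, thanks to (10) and (11). The symmetric identity holds on $Z<0$, starting from $s=L$.

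Hardy's inequality $\|h\|_2\le2\|Zh_Z\|_2$ holds on each half-line. Letting $s$ tend to the inflow end in the two identities therefore gives $B\lesssim B_1:=\|r^{1/2}S\|+\|Zg'\|_2$. The identities, with (10) and (11), then give
$$\sup_s\|Zh_Z\|_2^2+\||Z|^{1/2}h_{ZZ}\|^2\lesssim B_1^2+B_1\||Z|^{1/2}h_{ZZ}\| .$$
Young's inequality finishes the proof. ∎

The wall needs only two multipliers.

**Lemma 4.** *Let $h\in L^2_sH^2_Z$ be supported in $Z\lesssim1$ and solve $Zh_s-h_{ZZ}=S\in L^2$ on $(0,L)\times\mathbb R_+$, with $h_Z(s,0)=0$ and $h(0,\cdot)=g$. Then*
$$\|h_{ZZ}\|+\sup_s\|Z^{1/2}h_Z\|_2\lesssim\|S\|+\|g'\|_2,\tag{12}$$
$$\|Z^{1/2}h_{ZZZ}\|+\sup_s\|h_Z\|_2\lesssim\|(S,S_Z)\|+\|(g',Zg'')\|_2.\tag{13}$$

*Proof.* This is a forward self-adjoint evolution in $L^2(Z\,dZ)$. By the energy identity, its solution is unique and depends continuously on $(S,g)$. By density in the norms on the right, we may assume that $S$ and $g$ are smooth with bounded support, that $S$ vanishes near $s=0$, and that $g$ is constant near $Z=0$. Differentiating in $s$ then shows that the solution is smooth, and it decreases rapidly in $Z$.

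Multiplying by $-(h_{ZZ}+h_Z/Z)$ gives
$$\frac12\frac d{ds}\int Zh_Z^2+\int h_{ZZ}^2+\frac12\int\frac{h_Z^2}{Z^2}=-\int S\Big(h_{ZZ}+\frac{h_Z}Z\Big),$$
which proves (12).

Next differentiate the equation twice in $Z$ and multiply by $(Zh)_{ZZ}$, which vanishes at $Z=0$. Since $h_{ZZ}(s,0)=-S(s,0)$,
$$\frac12\frac d{ds}\|(Zh)_{ZZ}\|_2^2+\int Zh_{ZZZ}^2=\frac32S(s,0)^2-\int S_Z(Zh_{ZZZ}+3h_{ZZ}).$$
As $\|(Zh)_{ZZ}\|_2^2=\|Zh_{ZZ}\|_2^2+2\|h_Z\|_2^2$, this and (12) give (13). ∎

Above the interface the equation is uniformly parabolic. Suppose that $h$ is supported where $y-\Lambda\gtrsim1$ and solves $Uh_x-h_{yy}=Vh_y+S$, with $V$ as in Lemma 1 or $V=0$. Let $j\in\{1,2\}$, and assume $g\in H^j$ and $Vh_y,S\in L^2_xH^{j-1}_y$. The standard energy estimate, after division by $U$, is
$$\frac d{dx}\|h\|_{H^j}^2+c\|h\|_{H^{j+1}}^2\le C\big(\|h\|_{H^j}^2+\|S\|_{H^{j-1}}^2\big).\tag{14}$$
The drift enters only through $(V/U)_y$ and $(V/U)_{yy}$, which are bounded.

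Fix a partition $1=\theta_-+\theta_0+\theta_+$ into smooth functions of $y-\Lambda(x)$. We take $\theta_\pm=1$ where $\pm(y-\Lambda)\ge c_*$ and $\theta_\pm=0$ where $\pm(y-\Lambda)\le c_*/2$. The constant $c_*>0$ is small, so that $\chi_O=0$ where $d\le c_*$.

**Proposition 5.** *Let $U$ be admissible and $r=\min(x-x_0,x_1-x)^{1/3}+d$. Suppose that $Uh_x-h_{yy}=S$ and $h_y|_{y=0}=0$, with $h\in L^\infty_xL^2_y$ and $h_y,\ d^{1/2}h_{yy},\ r^{1/2}S\in L^2$. Then*
$$\sup_x\|(h,Uh_y)\|_2+\|r^{-1/2}(h,h_y)\|+\|r^{1/2}h_{yy}\|\lesssim\|r^{1/2}S\|+\|(h,h_y)\|+\|(g,d\,g')\|_2 .$$

*Proof.* The commutators with the partition are $O(|h|+|h_y|)$. For $\theta_+h$, use (14) with $j=1$.

For the other two pieces we use Langer's variable [O, Ch. 11], based at $y_\circ=\Lambda(x)$ or at $y_\circ=0$. Write $U=(y-y_\circ)\tilde U$ and set
$$Z=(y-y_\circ)\Big(\frac32\int_0^1\big|t\,\tilde U(x,y_\circ+t(y-y_\circ))\big|^{1/2}dt\Big)^{2/3}.$$
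On the support of the piece, $Z_y\approx1$, and $Z_{yy},Z_{yyy},Z_x,Z_{xy}$ are bounded. Also $ZZ_y^2=\pm U$, with the minus sign at the wall. Hence
$$U\partial_x-\partial_y^2=Z_y^2(\pm Z\partial_x-\partial_Z^2)+(UZ_x-Z_{yy})\partial_Z .$$
Apply Lemma 3 to $\theta_0h$. For $\theta_-h$, reverse $x$ and apply (12) and Hardy's inequality. ∎

## 4. The linear estimate

For an interval $J$ of the inflow boundary put
$$\|\phi\|_{J,n}=\|\phi\|_{L^\infty(J)}+\|\langle y\rangle^n(\phi_y,\phi_{yy},d\,\phi_{yyy},d^2\phi_{yyyy})\|_{L^2(J)} .$$

**Proposition 6.** *Every solution of (4) satisfies*
$$\|\phi\|_{E_n}\lesssim\|R\|_{Y_n}+\|\phi\|_{\Sigma_0,n}+\|\phi\|_{\Sigma_1,n}+\|w\|_{L^2(y<2H)} .$$

*Proof.* Let $B$ be the right side with its last term replaced by $\|\phi\|_{L^2_xH^3(0,2H)}$.

Apply Proposition 5 to $\chi(y/H)\Omega$, using (7) and (8). On $y<H$ it bounds $\sup_x\|(\Omega,U\Omega_y)\|_2$ and $\|(\Omega_y,d^{1/2}\Omega_{yy})\|$ by $CB$. Consequently the commutators of (7) with $\theta_\pm$ are $O(B)$ in $L^2_xH^1_y$. So is the whole source in the equation for $\theta_-\Omega$. In Langer's variable, (13) now bounds $\sup_x\|\Omega_y\|_2$ and $\|y^{1/2}\Omega_{yyy}\|$ on $y\le\Lambda-c_*$ by $CB$.

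Next let $h=\theta_+m\Omega$, with $m=\langle y\rangle^n\langle\tau y\rangle^{-2}$ and $0<\tau\le1$. By (8) and the weighted bound for $\mathcal V$, we have $Uh_x-h_{yy}=Vh_y+S$, where
$$\|S(x)\|_{H^1}\lesssim\|h(x)\|_{H^2}+e(x),\qquad \|e\|_{L^2_x}\lesssim B,$$
uniformly in $\tau$. Apply (14) with $j=2$ and Gronwall's lemma, and let $\tau\to0$. Altogether,
$$\sup_x\|\langle y\rangle^n(\Omega,d\,\Omega_y)\|_2+\big\|\langle y\rangle^n\big(\Omega_y,\ d^{1/2}\Omega_{yy},\ \min(y,1)^{1/2}\chi_O\Omega_{yyy}\big)\big\|\lesssim B .$$

Now use (6), and differentiate $\phi_{yy}=\Omega/\mu+b\phi_y+a\phi$ up to three times. This gives $\|\phi\|_{E_n}\lesssim B$. The first inequality of Lemma 2, with $\tau$ small, completes the proof. ∎

## 5. Tangential derivatives

Let $\psi$ solve (1), (2) with $\|\psi\|_{\mathcal Z}\le\varepsilon^{-1/4}$, and write $D_K=D_K(F,G)$. Applying $(L\partial_x)^k$ to (1) gives
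$$\{U,\partial_x\psi_k\}=W_k:=\partial_y^3\psi_k+\sum_{l\le k}\mathcal B_{kl}\psi_l-\frac\varepsilon L\sum_{i=1}^k\binom ki\{u_i,\psi_{k+1-i}\},\tag{15}$$
where the $\mathcal B_{kl}$ are background operators with bounds uniform in $L$.

The definition of $\mathcal Z$ and the inequality $\|v\|_\infty\le C_L\|(v,v_x,v_y,v_{xy})\|$ give, for $k\le k_*$ and $p\ge1$,
$$\begin{aligned}\|\langle y\rangle^{N_k-\max(p-3,1)}\partial_y^p\psi_k\|&\le C_L\|\psi\|_{\mathcal Z}&&\text{if }2k+p\le2k_*+3,\\ \|\langle y\rangle^{N_k-p+1}\partial_y^p\psi_k\|_\infty&\le C_L\|\psi\|_{\mathcal Z}&&\text{if }2k+p\le2k_*.\end{aligned}\tag{16}$$
Since $k_*\ge7$, we have $N_0-5\ge N_{k_*}+2$. Thus $U$ is admissible with $n=N_{k_*}$. Also $\Lambda$ is $C^1$-close to $\eta_*x^{(1-\nu)/2}$, so $y_0<y_1$.

**Lemma 7.** $\|\psi\|_{\mathcal Z}\lesssim\mathcal E_{k_*}$.

*Proof.* Let $j\ge1$ and $2k+j\le2k_*$. The left side of (15) equals $L^{-1}\{\bar u+\varepsilon u,\psi_{k+1}\}$. Solve (15) for $\partial_y^3\psi_k$ and apply $\tilde L^j\langle y\rangle^{N_k-j}\partial_y^j$.

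The highest linear terms are $L^{-1}\bar u\,\partial_y^ju_{k+1}$ and $O(y)\,\partial_y^{j+1}u_l$ with $l\le k$. They are controlled by $\mathcal M_{j-2}$ and $\mathcal M_{j-1}$ respectively, or by $\mathcal E_{k_*}$ when that index is not positive. Terms with fewer derivatives are treated in the same way. Undifferentiated $u_l$ and $\psi_l$ occur only with rapidly decreasing coefficients.

The nonlinear terms are $\varepsilon L^{-1}\partial_y^p\psi_i\,\partial_y^q\psi_l$, with $i\le k$, $i+l=k+1$, $p\ge1$ and $p+q=j+2$. Put the weight on the first factor. If $q=0$, estimate $\psi_l$ in $L^\infty$. Otherwise $p\le j+1$, and the numbers $2i+p$ and $2l+q$ have sum at most $2k_*+4$. Apply (16), with the factor having the smaller number in $L^\infty$. We obtain
$$\mathcal M_j\lesssim\mathcal E_{k_*}+\sum_{i<j}\mathcal M_i+C_L\varepsilon\|\psi\|_{\mathcal Z}^2 .$$
Induct on $j$ and absorb the last term. ∎

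Put $\Gamma_K=\sum_{k\le K}\big(|\psi_k(P_0)|+|u_k(P_0)|\big)$.

**Lemma 8.** *If $D_{k_*}<\infty$, then $\psi_k|_{\Sigma_i}\in H^{3(k_*-k)+4}$ near $P_i$. If $D_{k_*}\le\varepsilon^{-1/2}$, then for $k\le K\le k_*$,*
$$\|\psi_k\|_{\Sigma_1,N_k}\lesssim D_K,\qquad \|\psi_k\|_{\Sigma_0,N_k}\lesssim D_K+\Gamma_K .$$

*Proof.* Fix $y^*>\eta_*$ with $\chi_0=1$ on $[y_0,y^*]$. Let $J$ be $\Sigma_1$ or one of the parts $(y_0,y^*)$, $(y^*,\infty)$ of $\Sigma_0$. Put $e=3$ if $J$ is bounded and $e=2$ otherwise. Let $\Delta$ be the right side of the desired estimate, so that $\Delta\lesssim\varepsilon^{-1/2}$.

With $\delta=L^{1/3}$ and $\varpi_j=(\delta+d)^{\min(j,2)}\delta^{(j-2)_+}$, define
$$|g|_m=\sum_{j\le m}\|\varpi_j\langle y\rangle^ng^{(j)}\|_{L^2(J)},\qquad [\phi]_m=\|\phi\|_{L^\infty(J)}+|\phi'|_0+|\phi''|_m .$$
We take $n=N_k$ when estimating $\psi_k$. It suffices to prove
$$[\psi_k]_{m_k}\lesssim\Delta,\qquad m_k=e(K-k)+2 .$$

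Since $\delta\varpi_j\le\varpi_{j+1}\lesssim\varpi_j$, bounded $C^m$ functions are multipliers for $|\cdot|_m$, and $\delta|g'|_m\le|g|_{m+1}$. For bounded $J$ and $U$ bounded in $C^{m+1}$ there is also a division rule:
$$g/U\in L^2\quad\Longrightarrow\quad|g/U|_m\lesssim|g|_m+|g'|_m .$$
Indeed, $g$ must vanish at the zeros of $U$. If $z$ is the distance to such a zero, then $(g/z)^{(j)}=\int_0^1t^jg^{(j+1)}(tz)\,dt$ and $t^j\varpi_j(z)\lesssim\varpi_j(tz)$. Minkowski's inequality gives the rule, since $\int_0^1t^{-1/2}dt<\infty$.

For $k=0$, set $\xi=\delta^{-1}(y/y_i-1)$ and note that $\varpi_j\lesssim\delta^j\langle\xi\rangle^2$. Hence $|\chi_i\tilde F_i|_m\lesssim L^{1/6}\|\langle\xi\rangle^2F_i\|_{H^m}$, and (2) gives $[\psi_0]_{m_0}\lesssim\Delta$. It follows that $\varepsilon\|\langle y\rangle^{N_0}u\|_{H^{m_0+1}(J)}\le1$. So on $J$ the function $U$ is bounded in $C^{m_0}$, and $\langle y\rangle^{N_0}(a,b+1)$ is bounded in $C^{m_0-2}$.

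For the induction step, (5) and (15) give on $J$
$$U\mathcal A\psi_{k+1}=L(W_k'-bW_k),$$
and we know that $\mathcal A\psi_{k+1}\in L^2_{\rm loc}$. Use the division rule if $J$ is bounded, and $U\approx1$ otherwise. With $m=m_{k+1}$,
$$|\mathcal A\psi_{k+1}|_m\lesssim\delta^3\sum_{i<e}|W_k^{(i)}|_m\lesssim\sum_{l\le k}[\psi_l]_{m+e}+C_L\varepsilon\Delta^2\lesssim\Delta .$$
Here $W_k^{(i)}$ contains at most $e$ derivatives of $\psi_l''$, and $N_l\ge N_{k+1}+1$ compensates for the linear growth of the coefficients.

Finally, let $y_J$ be the lower endpoint of $J$. Repeat the argument for (6) starting from $y_J$, and then differentiate $\phi''=\mathcal A\phi+b\phi'+a\phi$. This gives
$$[\phi]_m\lesssim|\mathcal A\phi|_m+|\phi(y_J)|+|\phi'(y_J)| .$$
For $\phi=\psi_{k+1}$, the endpoint values vanish on $\Sigma_1$ and are at most $\Gamma_K$ at $y_0$. At $y^*$ they are controlled by the estimate on $(y_0,y^*)$. This closes the induction.

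Without the bound on $D_{k_*}$, the same induction shows that all these norms are finite, which is the first assertion. ∎

Put $w_k=\{U,\psi_k\}$ and $\tilde D_K=D_K+\varepsilon^{1/2}\|\psi\|_{\mathcal Z}$.

**Proposition 9.** *If $D_{k_*}\le\varepsilon^{-1/2}$, then for every $K\le k_*$,*
$$\mathcal E_K\lesssim\tilde D_K+\sum_{k\le K}\Big(\|w_k(x_0)\|_{L^2(0,y_0)}+\|w_k\|_{L^2(y<2H)}\Big).\tag{17}$$
*Moreover, for each fixed $H'$ and each $k\le k_*$,*
$$\sup_x\|w_k\|_{H^1(0,H')}+\|\partial_xw_k\|_{L^2(y<H')}\lesssim\mathcal E_k.\tag{18}$$

*Proof.* We have
$$\partial_y\{v,\phi\}=v\phi_{yy}-v_{yy}\phi,\qquad \partial_y^2\{v,\phi\}=v\phi_{yyy}+v_y\phi_{yy}-v_{yy}\phi_y-v_{yyy}\phi .$$
Estimate $v_y\phi_{yy}$ in $L^\infty_xL^2_y\times L^2_xL^\infty_y$, and the other products with one factor in $L^\infty$. This gives
$$\|\{u_i,\psi_l\}\|_{Y_{N_i}}\lesssim\|\psi_i\|_{E_{N_i}}\|\psi_l\|_{E_{N_l}} .$$
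Since $\partial_xw_k=W_k+\{U_x,\psi_k\}$, the bound (18) follows.

For $k=k_*$, equation (15) has the form (4) with $n=N_k$ and $\mathcal B=\mathcal B_{kk}$. For $k<k_*$, replace $U$ by $\bar u+\varepsilon\chi(y/2H)u$. This function is admissible with $n=N_k$ and equals $U$ for $y<2H$. The replacement adds the source $-\varepsilon L^{-1}\{(1-\chi(y/2H))u,\psi_{k+1}\}$, which obeys the same bilinear bound. In both cases, with $\mathcal E_{-1}=0$,
$$\|R\|_{Y_{N_k}}\lesssim\mathcal E_{k-1}+\varepsilon L^{-1}\|\psi\|_{\mathcal Z}^2\lesssim\mathcal E_{k-1}+\varepsilon^{1/2}\|\psi\|_{\mathcal Z}.$$

Proposition 6, Lemma 8 and induction on $k$ give
$$\mathcal E_K\lesssim\tilde D_K+\Gamma_K+\sum_{k\le K}\|w_k\|_{L^2(y<2H)}.$$
Estimate $\Gamma_K$ by the second inequality of Lemma 2, with $\tau$ small, to obtain (17). ∎

## 6. Resonant lengths

Call $L$ *resonant* if the problem (1), (2) with $\varepsilon=0$ and $F_i=G_i=0$ has a nonzero solution with $\|\psi\|_{E_1}<\infty$. Let $\mathcal R$ be the set of resonant $L\le L_{\max}$.

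**Proposition 10.** *The set $\mathcal R$ is finite.*

*Proof.* **Step 1: the pencil.** Put $t=\log x$, $\ell=\log(1+L)$ and $\psi=x^{(1+\nu)/2}\phi(t,\eta)$. For $\varepsilon=0$, equation (1) becomes
$$f'\phi_{t\eta}-f''\phi_t=\phi_{\eta\eta\eta}+\tfrac{1+\nu}2(f\phi_{\eta\eta}+f''\phi)-2\nu f'\phi_\eta .$$
This has the form (4), with coefficients independent of $t$. Apply Lemma 1 and set $t=\ell s$. On $0<s<1$ we obtain
$$\mathcal T_\ell\Omega:=f'\Omega_s-\ell(\Omega_{\eta\eta}+V\Omega_\eta+\mathcal K\Omega)=0,$$
with boundary conditions
$$\Omega_\eta|_{\eta=0}=0,\qquad \Omega(1,\eta)=0\ \ (\eta<\eta_*),\qquad \Omega(0,\eta)=\Gamma\cdot\mathbf e(\eta)\ \ (\eta>\eta_*).\tag{19}$$
Here $\Gamma=(\phi,\phi_\eta)(0,\eta_*)$ is, by (6), a fixed bounded linear function of $\Omega(0,\cdot)\in L^2(0,\eta_*)$. The two components of $\mathbf e$ are the images under $\mu\mathcal A$ of $1$ and of $\int_{\eta_*}^\eta\chi_0f''/f''(\eta_*)$. They are smooth and rapidly decreasing.

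Fix $\ell_1>\log(1+L_{\max})$ and consider $0<\ell<\ell_1$. To control the unbounded drift $V$, put
$$p=(\eta-\eta_*-1)_+^2,\qquad \kappa=e^{\lambda(s-1)},\qquad h=e^{-\kappa p}\Omega,$$
with $\lambda$ to be chosen. Let $r$ be the weight of Proposition 5 for $0<s<1$. Let $\mathcal X$ be the space of $\Omega$ satisfying (19) with finite norm
$$\|\Omega\|_{\mathcal X}=\big\|\big(r^{1/2}f'h_s,\ r^{1/2}h_{\eta\eta},\ r^{-1/2}\langle\eta\rangle h_\eta,\ r^{-1/2}\langle\eta\rangle^2h\big)\big\| .$$
The identity
$$\frac12\frac d{ds}\|f'(h,h_\eta)\|_2^2=\int f'h_s\,(f'h-f'h_{\eta\eta}-2f''h_\eta)$$
and Hardy's inequality give $\sup_s\|h\|_2\lesssim\|\Omega\|_{\mathcal X}$. So $\Gamma$ and the traces in (19) are continuous, and $\mathcal X$ is a Hilbert space.

Let $\mathcal Y$ be the Hilbert space with norm $\|r^{1/2}e^{-\kappa p}\,\cdot\|$. We compute
$$e^{-\kappa p}\mathcal T_\ell\Omega=f'h_s-\ell h_{\eta\eta}+\lambda\kappa pf'h-\ell\big[(V+2\kappa p')h_\eta+O(1+\kappa p)h+e^{-\kappa p}\mathcal K\Omega\big].\tag{20}$$
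The $O(\cdot)$ is uniform in $\lambda$. So is the bound $\|e^{-\kappa p}\mathcal K\Omega\|_2\lesssim\|h\|_2$, which holds because $e^{-\kappa p}$ is nonincreasing in $\eta$.

Thus $\mathcal T_\ell:\mathcal X\to\mathcal Y$ is bounded and affine in $\ell$, and neither space depends on $\ell$. By Proposition 5, a resonant solution gives a nonzero element of $\ker\mathcal T_\ell$.

**Step 2: an estimate modulo a compact operator.** Since $f'\gtrsim1$ on the support of $p$, we can fix $\lambda$ so that $\lambda\kappa pf'$ dominates twice the term $\ell\,O(\kappa p)$ for all $\ell<\ell_1$.

Multiply (20) by $\langle\eta\rangle^2h$, and integrate the diffusion and drift terms by parts. By (19), the lateral boundary terms are at least $-C|\Gamma|^2$. The positive terms control $\ell\|\langle\eta\rangle h_\eta\|^2+c\|p^{1/2}\langle\eta\rangle h\|^2$. The remaining terms, including the trace of the drift at the wall, are at most $\frac\ell2\|h_\eta\|^2+C\ell\|h\|\|\langle\eta\rangle^2h\|$. Hence, for a large fixed $H_1$ and uniformly in $\ell<\ell_1$,
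$$\ell\,\|(\langle\eta\rangle h_\eta,\langle\eta\rangle^2h)\|^2\lesssim\ell\,\|\Omega\|_{L^2(\eta<H_1)}^2+|\Gamma|^2+\|\mathcal T_\ell\Omega\|_{\mathcal Y}\|\Omega\|_{\mathcal X}.\tag{21}$$

This controls in $L^2$ every term on the right of (20) other than $f'h_s-\ell h_{\eta\eta}$. Proposition 5, with $U=f'/\ell$, therefore gives
$$\|\Omega\|_{\mathcal X}^2\le C(\ell)\big(\|\mathcal T_\ell\Omega\|_{\mathcal Y}^2+\|\mathcal J\Omega\|^2\big),\qquad \mathcal J\Omega=(\Gamma,\Omega|_{\eta<H_1})\in\mathbb R^2\times L^2 .\tag{22}$$
The operator $\mathcal J$ is compact. Indeed, on $\eta<H_1$, bounded sets of $\mathcal X$ are bounded in $L^2_sL^\infty_\eta$, and in $H^1$ away from the zeros of $f'$.

**Step 3: injectivity for small $\ell$.** Let $\mathcal T_\ell\Omega=0$ and return to the variable $t\in(0,\ell)$. Put
$$B_0=\sup_t\|\Omega\|_{L^2(0,H_1)},\qquad B_1=\|\Omega\|_{L^2_tH^1(0,2H_1)}.$$
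By (21), $B_1\lesssim|\Gamma|+\ell^{1/2}B_0$. Proposition 5 applied to $\chi(\eta/H_1)\Omega$ gives $B_0\lesssim|\Gamma|+B_1$, uniformly in $\ell$. So for small $\ell$ we have $B_0+B_1\lesssim|\Gamma|$. In particular, $\Gamma=0$ implies $\Omega=0$, by (21).

Suppose there were kernel elements with $|\Gamma|=1$ and $\ell\to0$. On $(0,\eta_*)$, the equation gives
$$f'\Omega(0,\cdot)=-\int_0^\ell f'\Omega_t\,dt=O(\ell^{1/2})\quad\text{in }H^{-1}.$$
As $\Omega(0,\cdot)$ is bounded in $L^2(0,\eta_*)$, it tends weakly to $0$ there. Then $\Gamma\to0$, a contradiction.

**Step 4: analyticity.** We use the analytic Fredholm theorem [RS, Thm. VI.14]: if $\mathcal C(z)$ is an analytic family of compact operators on a connected open subset of $\mathbb C$, then $1-\mathcal C(z)$ is either nowhere invertible or invertible off a set with no accumulation point in that open set.

Complexify the spaces. The operator $\mathcal N_\ell=\mathcal T_\ell^*\mathcal T_\ell+\mathcal J^*\mathcal J$ is a polynomial in $\ell$. By (22) it is invertible for $\ell\in(0,\ell_1)$, hence on a connected complex neighbourhood of that interval. We have
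$$\mathcal T_\ell^*\mathcal T_\ell=\mathcal N_\ell\,(1-\mathcal N_\ell^{-1}\mathcal J^*\mathcal J).$$
For real $\ell$, the last factor is invertible exactly when $\mathcal T_\ell$ is injective. By Step 3 this holds for all small $\ell$. It therefore fails for only finitely many $\ell\le\log(1+L_{\max})$. ∎

## 7. Proof of the theorem

### Part (a)

We claim that, under the hypotheses of the theorem,
$$D_{k_*}\le\varepsilon^{-1/2}\quad\Longrightarrow\quad\mathcal E_K\lesssim\tilde D_K\ \text{ for all }K\le k_*.\tag{23}$$

*Short strips.* By (18), $\|w_k\|_{L^2(y<2H)}\lesssim L^{1/2}\mathcal E_K$. Since $y_0<y_1$, Lemma 8 and (18) also give
$$\|w_k(x_0)\|_{L^2(0,y_0)}\le\|w_k(x_1)\|_{L^2(0,y_1)}+L^{1/2}\|\partial_xw_k\|_{L^2(y<H)}\lesssim D_K+L^{1/2}\mathcal E_K .$$
So (17) implies (23) for all $L$ below some $L_0>0$.

*Other lengths.* Suppose that (23) fails for $L\ge L_0$, however small $c$ is chosen. Then for some $K$ there is a sequence of solutions with
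$$\varepsilon\to0,\qquad \tilde D_K/\mathcal E_K\to0,\qquad L\to L_\infty\in[L_0,L_{\max}]\setminus\mathcal R .$$
Divide each solution by its $\mathcal E_K$, and rescale $x$ to a fixed interval.

By (18) and the Arzelà–Ascoli theorem, along a subsequence the $w_k$ with $k\le K$ converge in $L^2_{\rm loc}$, uniformly in $x$. The solutions converge weakly, and so do their lateral traces, which are determined by $w_0$. Since $U\to\bar u$, the limit solves the linear problem with zero data, and it has finite $E_1$ norm. It vanishes because $L_\infty\notin\mathcal R$.

Hence every $\psi_k$ with $k\le K$ tends to $0$ in distributions, and the limits of the $w_k$ are zero. Now (17) gives $1\lesssim o(1)$. This contradiction proves (23).

If $D_{k_*}>\varepsilon^{-1/4}$, part (a) follows from the hypothesis on $\|\psi\|_{\mathcal Z}$. Otherwise Lemma 7 and (23) give $\|\psi\|_{\mathcal Z}\lesssim D_{k_*}+\varepsilon^{1/2}\|\psi\|_{\mathcal Z}$, and we absorb the last term. ∎

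### Part (b)

Put $\mathring D=D_{k_*}(\mathring F,G)$. As before, we may assume $\mathring D\le\varepsilon^{-1/4}$. We first show that the equation forces
$$|q_{i,k}|\lesssim\|\mathring F_i\|_{H^{3k_*+2}}+L^{2/3}\mathcal E_k,\tag{24}$$
uniformly in $\sigma$.

Fix $i$. Let $T_{k,j}=L^{-k}\partial_y^j\psi_k(P_i)$, computed along $\Sigma_i$, and call $3k+j$ its *order*. By Lemma 8 these numbers are defined up to order $3k_*+3$. Let $T^*_p$ be the largest modulus among those of order at most $p$.

Apply $L^{-k}\partial_y^j$ to (15) at $P_i$, where $U=0$. For $p=3k+j+3\le3k_*+1$ we get
$$T_{k,j+3}=(j-1)U_y(P_i)\,T_{k+1,j}+O\big(T^*_{p-1}+\varepsilon(T^*_{p-1})^2\big).\tag{25}$$
Also, (2) gives $T_{0,p}=\tilde F_i^{(p-2)}(y_i)+O(T^*_{p-1})$ for $p\ge2$.

We claim that for $p\le3k_*+1$,
$$T^*_p\lesssim|T_{0,0}|+\sum_{3l+1\le p}|T_{l,1}|+\sum_{\substack{j\le p-2\\ j\not\equiv2\ (\mathrm{mod}\ 3)}}|\tilde F_i^{(j)}(y_i)|.\tag{26}$$
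The corrector $Q_i$ does not contribute to the last sum, so the right side is at most $C_L\varepsilon^{-1/4}$. In an induction on $p$, the error in (25) is therefore $O(T^*_{p-1})$.

Relation (25) links consecutive members of the list $T_{0,p},T_{1,p-3},\dots$, with a nonzero coefficient unless $j=1$. If $p\not\equiv1\pmod3$, the whole list is controlled by $T_{0,p}$ and $T^*_{p-1}$, which gives (26). If $p=3l+1$, the last member $T_{l,1}$ appears on the right of (26). The link with $j=1$ then shows that the preceding member is $O(T^*_{p-1})$, and hence so are all the earlier ones. This proves (26).

The second case, with $p=3k+4$, also shows that $|\tilde F_i^{(3k+2)}(y_i)|\lesssim T^*_{3k+3}$. Multiply by $L^{k+2/3}$ and use (26) together with $|T_{l,1}|\le L^{-l}\mathcal E_l$. We obtain
$$|F_i^{(3k+2)}(0)|\lesssim L^{2/3}\mathcal E_k+\sum_{j\le3k+1}|\mathring F_i^{(j)}(0)|,$$
which implies (24).

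It follows that $D_{k_*}\le C(\sigma)\varepsilon^{-1/4}$. Once $\sigma_0$ is fixed and $c$ is small enough, this is at most $\varepsilon^{-1/2}$, so (23) applies. Put
$$\mathcal Q=L^{1/6}\sum_{i,k}\sigma^{3k}|q_{i,k}| .$$
By scaling, $\|\langle\xi\rangle^2\chi(\xi/\sigma)\xi^{3k+2}\|_{H^{3K+2}}\lesssim\sigma^{3(k-K)+1/2}$. Hence $\sigma^{3K}D_K\lesssim\mathring D+\sigma^{1/2}\mathcal Q$ for every $K\le k_*$. By (24) and (23),
$$\mathcal Q\lesssim\mathring D+L^{5/6}\sum_k\sigma^{3k}\mathcal E_k\lesssim\mathring D+\varepsilon^{1/2}\|\psi\|_{\mathcal Z}+L^{5/6}\sigma^{1/2}\mathcal Q,$$
with constants independent of $\sigma$.

Since $L^{5/6}\sigma^{1/2}\le L_{\max}^{1/3}\sigma_0^{1/2}$, we can fix $\sigma_0$ so small that the last term is absorbed. Then $\sigma$ is bounded below, and
$$D_{k_*}\lesssim\mathring D+\varepsilon^{1/2}\|\psi\|_{\mathcal Z}.$$
Part (a) and one more absorption give $\|\psi\|_{\mathcal Z}\lesssim\mathring D$. ∎

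## References

[AWXY] R. Alexandre, Y.-G. Wang, C.-J. Xu, T. Yang, *Well-posedness of the Prandtl equation in Sobolev spaces*, J. Amer. Math. Soc. 28 (2015).

[B] F. Bouchut, *Hypoelliptic regularity in kinetic equations*, J. Math. Pures Appl. 81 (2002).

[DMR] A.-L. Dalibard, F. Marbach, J. Rax, *Linear and Nonlinear Parabolic Forward-Backward Problems*, Mem. Eur. Math. Soc. 25 (2026); arXiv:2203.11067.

[HJV] H. J. Hwang, J. Jang, J. J. L. Velázquez, *The Fokker–Planck equation with absorbing boundary conditions*, Arch. Ration. Mech. Anal. 214 (2014); arXiv:1311.4635.

[I] S. Iyer, *Recent progress in stationary boundary layers*, EMS Surv. Math. Sci. (2026), doi:10.4171/EMSS/118.

[IM1] S. Iyer, N. Masmoudi, *Reversal in the stationary Prandtl equations*, arXiv:2203.02845.

[IM2] S. Iyer, N. Masmoudi, *Higher regularity theory for a mixed-type parabolic equation*, arXiv:2212.08735.

[MW] N. Masmoudi, T. K. Wong, *Local-in-time existence and uniqueness of solutions to the Prandtl equations by energy methods*, Comm. Pure Appl. Math. 68 (2015).

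[O] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.

[P] C. D. Pagani, *On forward-backward parabolic equations in bounded domains*, Boll. Un. Mat. Ital. B (5) 13 (1976).

[RS] M. Reed, B. Simon, *Methods of Modern Mathematical Physics I: Functional Analysis*, Academic Press, 1980.

[S] K. Stewartson, *Further solutions of the Falkner–Skan equation*, Proc. Cambridge Philos. Soc. 50 (1954).
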